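\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newcommand{\E}{\mathbb E}

\title{\Large\bfseries Real Spectra of Products of Truncated Orthogonal Matrices\\
by Gram--Schmidt Orthogonalisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract}
Let $D_1,\dots,D_m$ be $N\times N$ blocks of independent Haar orthogonal matrices
of sizes $N+L_1,\dots,N+L_m$. Forrester and Kumar expressed the probability that
$D_1\cdots D_m$ has real spectrum as a multiple integral and as a determinant of
Meijer G-functions, and showed that it is rational when every $L_i$ is even. We
give a short, self-contained proof of these results for all $L_i\ge0$. One change
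of variables on $O(N)$ reduces the problem to the Gram--Schmidt lengths of the
columns, which are independent. No matrix density is needed, so the singular cases
$L_i<N$ require no further work. After normalisation, each entry of the determinant
is the probability that one scalar random variable exceeds another. Rationality
follows by taking residues of a rational function.

\section{Introduction}

The spectrum of a random real $N\times N$ matrix $X$ can lie entirely on the real
line with positive probability, which we denote $p_{N,N}^X$. Edelman \cite{Ed97}
found the value $2^{-N(N-1)/4}$ for a standard Gaussian matrix. Products of
Gaussian matrices entered through a question on quantum entanglement \cite{La13}.
For these the probability is a determinant of Meijer G-functions \cite{Fo14}, whose
arithmetic nature in the case of two factors was settled in \cite{Ku15}.

Forrester and Kumar \cite{FK18} treated the product
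\begin{equation}\label{P}
P_m=D_1D_2\cdots D_m,
\end{equation}
where the $D_i$ are independent and $D_i$ is an $N\times N$ block of a Haar
distributed element of $O(N+L_i)$. Their theorem has three parts: an $N$-fold
integral for $p_{N,N}^{P_m}$, a determinant with Meijer G-function entries, and the
rationality of $p_{N,N}^{P_m}$ when all the $L_i$ are even.

The proof in \cite{FK18} starts from the matrix density of $D_i$. It triangularises
the $m$ factors simultaneously, uses the Jacobian of this generalised Schur
decomposition in $mN^2$ variables, and takes the integrals over the triangular parts
from \cite{Ma11}. The density exists only if $L_i\ge N$, and for smaller $L_i$ the
reader is referred to longer calculations with matrix delta functions
\cite{KSZ10,Fi12}. The determinant is reached through de Bruijn's Pfaffians, and
rationality through a nested system of recurrences for G-functions. The extension
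in \cite{FIK20} to any prescribed number of real eigenvalues takes the same route
to the eigenvalue density and relies on the same recurrences. See \cite{IK14} for
earlier work on that density, and \cite{LMS22} for asymptotics based on it.

Here we prove all three parts, for all $N,m\ge1$ and $L_i\ge0$, without any of
these ingredients. Instead of varying the entries of the factors, we hold the
product fixed and multiply it by a Haar element of $O(N)$. The only Jacobian is
then that of a map from $O(N)$ to itself. It is triangular, its form does not depend
on $m$ or the $L_i$, and no group volumes appear. The tools quoted are the area
formula, the fact that moments determine a bounded random vector, Mellin inversion
and the residue theorem.

Several of the ideas come from other settings. The closest work is that of Dedieu
and Shub \cite{DS03} on Lyapunov exponents, where the invariant flags of a fixed
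complex matrix times a Haar unitary matrix are counted by the coarea formula.
Armentano, Chinta, Sahi and Shub \cite{ACSS22} do the same for invariant subspaces
of real matrices. Proposition~\ref{count} is a version of this count for complete
real flags. For complex bi-invariant ensembles with a density, a related link
between eigenvalues and singular values is given in \cite{KK16}. That Gram--Schmidt
lengths multiply along a product of invariant matrices is a standard device
\cite{Ne86}. Their beta laws for one truncation belong to classical multivariate
statistics \cite[Ch.~3]{Mu82}, and the Gaussian factorisation by which we obtain them
is used in \cite{Re16}. The sum over signs in Section~\ref{Sdet} is that of
\cite{BL15,BF16}, and the determinant which detects interlacing is well known (see
e.g.~\cite{FR04}). Our contribution is to combine these ideas into a direct proof of
the theorem of \cite{FK18}. Each is proved below in the form needed.

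Section~\ref{S2} contains the integral (Corollary~\ref{integral}) and the
determinant (Proposition~\ref{determinant}). In Section~\ref{S3} the entries are
identified as G-functions (Proposition~\ref{meijer}) and rationality is deduced
(Corollary~\ref{rational}). Section~\ref{S4} covers the case with no truncation at
all, and gives some explicit values.

\section{Two Formulae for the Probability $p_{N,N}^{P_m}$}\label{S2}

\subsection{The multiple integral}

A real matrix $X$ with $N$ linearly independent columns factors uniquely as $X=QR$,
where $Q$ has orthonormal columns and $R$ is upper triangular with positive
diagonal. Put $r_j(X)=R_{jj}$. This is the distance from the $j$th column of $X$ to
the span of the earlier columns. By uniqueness,
\begin{equation}\label{mult}
r_j(XR')=r_j(X)\,R'_{jj}
\end{equation}
whenever $R'$ is upper triangular with positive diagonal.

Call a random $N\times N$ matrix \emph{bi-invariant} if its law is unchanged by
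multiplication on either side by any fixed element of $O(N)$. By the invariance of
Haar measure each $D_i$ is bi-invariant, and hence so is $P_m$.

We use the change of variables formula with multiplicities, or area formula
\cite[\S3.2]{Fe69}. If $\Phi$ is a smooth map between compact Riemannian manifolds
of equal dimension and $J=|\det d\Phi|$, then for every Borel set $B$
\begin{equation}\label{area}
\int_B J(x)\,dx=\int \#\big(B\cap\Phi^{-1}(y)\big)\,dy .
\end{equation}
We give $O(N)$ the metric induced by the inner product ${\rm Tr}\,X^TY$. Left and
right translations are then isometries, and volume is a multiple of Haar measure.

\begin{prop}\label{count}
Let $X$ be bi-invariant and almost surely invertible. Put $t_j=\epsilon_jr_j(X)$,
where $\epsilon$ is uniform on $\{\pm1\}^N$ and independent of $X$. Then
\begin{equation}\label{master}
p_{N,N}^X=\frac1{N!}\,\E\prod_{1\le j<k\le N}\Big|1-\frac{t_k}{t_j}\Big| .
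\end{equation}
\end{prop}

\begin{proof}
First let $X$ be a fixed invertible matrix. For $U\in O(N)$ and
$\epsilon\in\{\pm1\}^N$ there is a unique factorisation
\[
XU=VT
\]
with $V\in O(N)$ and $T$ upper triangular with diagonal signs $\epsilon$. It is
smooth in $U$, and the diagonal entries of $T$ are $t_j=\epsilon_jr_j(XU)$. Define
\[
\Phi:O(N)\times\{\pm1\}^N\to O(N),\qquad \Phi(U,\epsilon)=UV^T .
\]
By uniqueness, $\Phi(U,\epsilon)=W$ if and only if $U^T(WX)U$ is upper triangular
with diagonal signs $\epsilon$, and this triangular matrix is then $T$. So the
preimages of $W$ correspond to the orthonormal bases which triangularise $WX$, and
at each preimage the $t_j$ are the eigenvalues of $WX$. Such a basis exists exactly
when $WX$ has real spectrum. If the eigenvalues are real and distinct there are
$2^NN!$ such bases: order the eigenvectors, orthonormalise them, and choose $N$ signs.

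To find the Jacobian, use the antisymmetric matrices $\xi=U^TdU$ and $\eta=V^TdV$.
Differentiating $\Phi=UV^T$ and $XU=VT$ gives
\[
d\Phi=U(\xi-\eta)V^T,\qquad T\xi T^{-1}=\eta+(dT)T^{-1}.
\]
By the first equation, $J$ is the absolute determinant of the linear map
$\xi\mapsto\xi-\eta$. In the second, $(dT)T^{-1}$ is upper triangular, so for $j<k$
\[
\eta_{kj}=\sum_{a\ge k,\ b\le j}T_{ka}\,\xi_{ab}\,(T^{-1})_{bj}
=\frac{t_k}{t_j}\,\xi_{kj}+\big(\text{terms in }\xi_{ab}\text{ with }a-b>k-j\big).
\]
Take as coordinates the entries below the diagonal, listed by their distance from
it. The map $\xi\mapsto\xi-\eta$ is then triangular, and so
\[
J=\prod_{j<k}|1-t_k/t_j| .
\]

Applying \eqref{area} with $B=\{J=0\}$ shows that the $W$ for which $WX$ has real
spectrum with a repeated eigenvalue form a null set. Applying it to the whole
domain, and dividing by the volume of $O(N)$, therefore gives
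\[
\sum_{\epsilon}\E\,J(U,\epsilon)=2^NN!\,\Pr(WX\text{ has real spectrum}),
\]
with $U$ and $W$ Haar distributed. Now average over an independent random $X$.
Both $XU$ and $WX$ have the law of $X$, and \eqref{master} follows.
\end{proof}

It remains to find the law of the lengths $r_j(P_m)$. This will be expressed through
\begin{equation}\label{phi}
\phi(s)=\prod_{i=1}^m\frac{\Gamma(s)}{\Gamma(s+L_i/2)} .
\end{equation}
Until Section~\ref{S4} we suppose that the integers $L_i\ge0$ are not all zero.
Recall \cite{Lu69} that the Meijer G-function is the inverse Mellin transform
\begin{equation}\label{Gdef}
G^{\mu,\kappa}_{\sigma,\tau}\Big({a_1,\dots,a_\sigma\atop b_1,\dots,b_\tau}\Big|z\Big)
=\frac1{2\pi{\rm i}}\int
\frac{\prod_{l\le\mu}\Gamma(b_l+s)\prod_{l\le\kappa}\Gamma(1-a_l-s)}
{\prod_{l>\mu}\Gamma(1-b_l-s)\prod_{l>\kappa}\Gamma(a_l+s)}\,z^{-s}\,ds,
\end{equation}
where the contour separates the poles of the two products in the numerator. Thus
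\begin{equation}\label{w}
w_m(x)=G^{m,0}_{m,m}\Big({L_1/2,\dots,L_m/2\atop 0,\dots,0}\Big|x^2\Big)
\end{equation}
is the inverse Mellin transform of $\phi$, evaluated at $x^2$. A factor of
\eqref{phi} with $L_i=0$ equals $1$. By the beta integral, a factor with $L_i>0$ is
the Mellin transform of the function $(1-u)^{L_i/2-1}/\Gamma(L_i/2)$ on $(0,1)$.
The inverse transform of $\phi$ is the multiplicative convolution of these
functions. Hence $w_m$ is even, non-negative and zero for $|x|>1$, and
\begin{equation}\label{mellin}
\int_{-1}^1|x|^{2s-1}w_m(x)\,dx=\phi(s),\qquad {\rm Re}\,s>0 .
\end{equation}
We may therefore introduce independent random variables $\rho_1,\rho_2,\dots$ in
$(0,1)$, with densities $f_l$ and moments given by
\begin{equation}\label{rho}
f_l(x)=\frac{2x^{l-1}w_m(x)}{\phi(l/2)}\quad(x>0),\qquad
\E\,\rho_l^{2s}=\frac{\phi(l/2+s)}{\phi(l/2)}\quad({\rm Re}\,s>-l/2).
\end{equation}

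\begin{prop}\label{lengths}
The matrix $P_m$ is almost surely invertible, and $(r_1(P_m),\dots,r_N(P_m))$ has
the same law as $(\rho_N,\dots,\rho_1)$.
\end{prop}

\begin{proof}
Fix integers $s_1,\dots,s_N\ge0$. Write $M(X)=\E\prod_jr_j(X)^{2s_j}$ and
$n_j=N+1-j$.

Let $Z=QR$ be an $(N+L)\times N$ standard Gaussian matrix, where $L\ge0$. Given the
first $j-1$ columns, $R_{jj}^2$ is the squared length of a standard Gaussian vector
in dimension $n_j+L$. So the $R_{jj}^2$ are independent chi-squared variables, and
\[
M(Z)=\prod_{j=1}^N2^{s_j}\frac{\Gamma((n_j+L)/2+s_j)}{\Gamma((n_j+L)/2)} .
\]
Multiplying $Z$ on the left by an independent Haar element of $O(N+L)$ changes
neither its law nor $R$. Hence $Q$ is independent of $R$ and is distributed as $N$
columns of a Haar matrix. The top $N$ rows of $Z=QR$ now read
\[
Z_0=DR,
\]
where $Z_0$ is a square Gaussian matrix and $D$ is an $N\times N$ block of a Haar
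element of $O(N+L)$, independent of $R$. It follows that $D$ is almost surely
invertible and, by \eqref{mult}, that
\[
M(D)=\frac{M(Z_0)}{M(Z)}=\prod_{j=1}^N
\frac{\Gamma(n_j/2+s_j)\,\Gamma((n_j+L)/2)}{\Gamma(n_j/2)\,\Gamma((n_j+L)/2+s_j)} .
\]

For $m\ge2$ factor $D_m=Q'R'$, so that $P_m=(P_{m-1}Q')R'$. Given $D_m$, the matrix
$P_{m-1}Q'$ has the law of $P_{m-1}$. So \eqref{mult} gives
$M(P_m)=M(P_{m-1})M(D_m)$, whence
\[
M(P_m)=\prod_{i=1}^mM(D_i)=\prod_{j=1}^N\frac{\phi(n_j/2+s_j)}{\phi(n_j/2)}
=\E\prod_{j=1}^N\rho_{n_j}^{2s_j}.
\]
The vectors $(r_j(P_m)^2)_j$ and $(\rho_{n_j}^2)_j$ lie in $[0,1]^N$ and have the
same moments, so they have the same law.
\end{proof}

\begin{cor}\label{integral}
We have
\begin{equation}\label{int}
p_{N,N}^{P_m}=C\int_{\lambda_1>\cdots>\lambda_N}\prod_{l=1}^Nw_m(\lambda_l)
\prod_{1\le j<k\le N}(\lambda_j-\lambda_k)\,d\lambda_1\cdots d\lambda_N,
\end{equation}
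where
\[
C=\prod_{l=1}^N\frac1{\phi(l/2)}
=\prod_{i=1}^m\prod_{l=1}^{N}\frac{\Gamma((L_i+l)/2)}{\Gamma(l/2)} .
\]
\end{cor}

\begin{proof}
Take $X=P_m$ in \eqref{master}. By Proposition~\ref{lengths} the $t_j$ are
independent, with densities $|t|^{N-j}w_m(t)/\phi((N+1-j)/2)$. The powers
$|t_j|^{N-j}$ cancel the denominators in \eqref{master}, leaving
\begin{equation}\label{sym}
p_{N,N}^{P_m}=\frac C{N!}\int_{[-1,1]^N}\prod_{l=1}^Nw_m(\lambda_l)
\prod_{j<k}|\lambda_j-\lambda_k|\,d\lambda_1\cdots d\lambda_N .
\end{equation}
The integrand is symmetric, so ordering the variables gives \eqref{int}.
\end{proof}

\subsection{The determinant}\label{Sdet}

Since $w_m$ is even, it is natural to order the variables in \eqref{sym} by their
absolute values instead. This leads directly to a determinant of half the size.
We write $\chi_E$ for the indicator of $E$, and put
\begin{equation}\label{alpha}
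\begin{split}
\alpha_{j,k}&=\int_{-1}^1\!\int_{-1}^1w_m(x)w_m(y)\,x^{j-1}y^{k-1}\,
{\rm sgn}(y-x)\,dx\,dy,\\
\nu_j&=\int_{-1}^1w_m(x)\,x^{j-1}\,dx,\qquad\qquad
q_{j,k}=\Pr(\rho_{2j-1}<\rho_{2k}).
\end{split}
\end{equation}

\begin{prop}\label{determinant}
Let $n=\lceil N/2\rceil$. Then
\begin{equation}\label{detq}
p_{N,N}^{P_m}=\det[q_{j,k}]_{j,k=1}^n,
\end{equation}
where for odd $N$ the last column is replaced by a column of ones. Furthermore
\begin{equation}\label{entries}
\alpha_{2j-1,2k}=\phi(j-\tfrac12)\,\phi(k)\,q_{j,k},\qquad
\nu_{2j-1}=\phi(j-\tfrac12),
\end{equation}
and consequently
\begin{equation}\label{det}
p_{N,N}^{P_m}=C\det[\alpha_{2j-1,2k}]_{j,k=1}^n,
\end{equation}
where for odd $N$ the last column is replaced by $[\nu_{2j-1}]_{j=1}^n$.
\end{prop}

\begin{proof}
In \eqref{sym} drop the factor $1/N!$ and restrict to $\lambda_a=\epsilon_ax_a$ with
$\epsilon_a=\pm1$ and $0<x_1<\cdots<x_N$. By Vandermonde's formula,
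\[
\prod_{a<b}|\lambda_b-\lambda_a|=\prod_{a<b}\epsilon_b(\lambda_b-\lambda_a)
=\det\big[\epsilon_a^{a+l}x_a^{l-1}\big]_{a,l=1}^N .
\]
The sign $\epsilon_a$ occurs only in row $a$. Summing over it doubles the entries
with $a+l$ even and removes the others. The determinant thus splits into an odd
block and an even block, and with $f_l$ as in \eqref{rho},
\begin{equation}\label{split}
p_{N,N}^{P_m}=\int_{0<x_1<\cdots<x_N}
\det[f_l(x_a)]_{a,l\ {\rm odd}}\ \det[f_l(x_a)]_{a,l\ {\rm even}}\ dx_1\cdots dx_N .
\end{equation}

If $N$ is odd then, for the proof of \eqref{detq} only, let $\rho_{N+1}$ be uniform
on $(1,2)$ and $f_{N+1}$ its density. This produces the column of ones. Also, the
integral in \eqref{split} is unchanged when $N$ is replaced by $N+1$. Indeed, the
first determinant vanishes unless $x_N\le1$. The last column of the second then
contains only the diagonal entry $f_{N+1}(x_{N+1})$, which integrates to $1$. So for
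either parity we may take \eqref{split} to have $2n$ variables.

Put $H(x)=\det[\chi_{x_{2j-1}<x_{2k}}]_{j,k=1}^n$. Expanding the determinant and
using independence gives $\det[q_{j,k}]=\E H(\rho_1,\dots,\rho_{2n})$. Since $H$ is
antisymmetric in the odd-numbered variables, and also in the even-numbered ones,
ordering each group yields
\[
\det[q_{j,k}]=\int_{\substack{0<x_1<x_3<\cdots\\ 0<x_2<x_4<\cdots}}
H(x)\,\det[f_l(x_a)]_{a,l\ {\rm odd}}\ \det[f_l(x_a)]_{a,l\ {\rm even}}\
dx_1\cdots dx_{2n}.
\]
On this region the $k$th column of the matrix defining $H$ consists of $c_k$ ones
followed by zeros, where $0\le c_1\le\cdots\le c_n\le n$. Unless $c_k=k$ for all $k$,
a column is zero or is repeated. Apart from ties, therefore, $H=1$ if
$x_1<x_2<\cdots<x_{2n}$ and $H=0$ otherwise. The integral is thus \eqref{split},
which proves \eqref{detq}.

For distinct $x,y>0$ we have
$\sum_{\epsilon,\epsilon'=\pm1}\epsilon'\,{\rm sgn}(\epsilon'y-\epsilon x)=4\chi_{x<y}$.
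Folding the integral for $\alpha_{2j-1,2k}$ onto $(0,1)^2$ therefore gives the first
formula in \eqref{entries}. The second is a case of \eqref{mellin}. Finally, in
\eqref{det} take out $\phi(j-\frac12)$ from each row $j$, and $\phi(k)$ from each
column $k\le N/2$. These factors have product $1/C$, and what remains is
\eqref{detq}.
\end{proof}

\begin{remark}
Suppose that every $L_i$ equals $L\ge1$. By \eqref{rho}, $\log\rho_l^2$ is
distributed as a sum of $m$ independent, identically distributed terms with mean
$\psi(l/2)-\psi((l+L)/2)$, where $\psi=\Gamma'/\Gamma$. This mean increases strictly
with $l$, because $\psi'$ is strictly decreasing. By the law of large numbers
$q_{j,k}\to\chi_{j\le k}$ as $m\to\infty$. So \eqref{detq} explains the limit
$p_{N,N}^{P_m}\to1$ noted in \cite{FK18}.
\end{remark}

\section{The Meijer G-functions and Their Rationality}\label{S3}

Both remaining statements are read off from the function
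\[
F_{j,k}(s)=\frac{\phi(k+s)\,\phi(j-\frac12-s)}{s}.
\]

\begin{prop}\label{meijer}
For positive integers $j,k$,
\begin{align}
\alpha_{2j-1,2k}&=\frac1{2\pi{\rm i}}
\int_{1/4-{\rm i}\infty}^{1/4+{\rm i}\infty}F_{j,k}(s)\,ds \label{contour}\\
&=G^{m+1,m}_{2m+1,2m+1}\Big(
{3/2-j,\dots,3/2-j;\ 1,\ L_1/2+k,\dots,L_m/2+k\atop
0,\ k,\dots,k;\ 3/2-j-L_1/2,\dots,3/2-j-L_m/2}\Big|1\Big). \label{G}
\end{align}
\end{prop}

\begin{proof}
Let $Y=\rho_{2k}^2/\rho_{2j-1}^2$, so that $q_{j,k}=\Pr(Y>1)$. For
$0<{\rm Re}\,s<\frac12$, Fubini's theorem and \eqref{rho} give
\[
\int_0^\infty z^{s-1}\Pr(Y>z)\,dz=\frac{\E\,Y^s}{s}
=\frac{F_{j,k}(s)}{\phi(j-\frac12)\,\phi(k)} .
\]
The function $\Pr(Y>z)$ is continuous. On the line ${\rm Re}\,s=\frac14$, Stirling's
formula gives $F_{j,k}(s)=O(|s|^{-1-L_1-\cdots-L_m})$, which is integrable. Mellin
inversion at $z=1$, together with \eqref{entries}, now gives \eqref{contour}. On
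writing $1/s=\Gamma(s)/\Gamma(1+s)$, this is the defining integral \eqref{Gdef}
of \eqref{G}.
\end{proof}

\begin{cor}\label{rational}
If every $L_i$ is even, then
\begin{equation}\label{res}
\alpha_{2j-1,2k}=-\sum_{0\le l<\max_iL_i/2}\
\operatorname*{Res}_{s=j-1/2+l}F_{j,k}(s).
\end{equation}
These numbers are rational, and so is $p_{N,N}^{P_m}$.
\end{cor}

\begin{proof}
In this case
\[
\phi(s)=\prod_{i=1}^m\ \prod_{0\le l<L_i/2}\frac1{s+l}.
\]
So $F_{j,k}$ is a rational function with rational coefficients, and is
$O(|s|^{-3})$ at infinity. Closing the contour in \eqref{contour} to the right gives
\eqref{res}. The Laurent coefficients of such a function at a rational point are
rational, so $\alpha_{2j-1,2k}\in\mathbb Q$. The numbers $C$ and $\nu_{2j-1}$ are
rational by the formula for $\phi$, and \eqref{det} completes the proof.
\end{proof}

\section{Particular Cases}\label{S4}

\subsection*{$\bullet$\ \ All $L_i$ equal to $0$}

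Here $P_m$ is orthogonal, so $t_j=\pm1$ in Proposition~\ref{count}. Three signs cannot
be distinct, and \eqref{master} gives the rational values
\[
p_{1,1}^{P_m}=1,\qquad p_{2,2}^{P_m}=\tfrac12,\qquad p_{N,N}^{P_m}=0\quad(N\ge3).
\]
The general formulae persist. Since $\phi=1$, equation \eqref{mellin} requires
$w_m(x)\,dx$ to be read as the measure with mass $\frac12$ at each of $\pm1$. Then
\eqref{sym} is the same as \eqref{master}, and \eqref{int} follows. With
${\rm sgn}\,0=0$, the definitions \eqref{alpha} give $\alpha_{2j-1,2k}=\frac12$ and
$\nu_{2j-1}=1$. All rows in \eqref{det} are equal, so it too returns
$1,\frac12,0,0,\dots$. Lastly $F_{j,k}(s)=1/s$, and \eqref{contour} holds as a
principal value. This accounts for the value $\frac12$ which \cite{FK18} assigns to
the G-function at its jump.

\subsection*{$\bullet$\ \ All $L_i$ equal to $2$}

Now $\phi(s)=s^{-m}$ and $\E\rho_l^{z}=(l/(l+z))^m$. So $-\log\rho_l$ is distributed
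as the time of the $m$th arrival in a Poisson process of rate $l$. Superpose
independent processes of rates $2k$ and $2j-1$. The event $\rho_{2j-1}<\rho_{2k}$
says that the former supplies at least $m$ of the first $2m-1$ arrivals. Hence, for
every $m$,
\[
q_{j,k}=\sum_{l=m}^{2m-1}\binom{2m-1}{l}\theta^l(1-\theta)^{2m-1-l},\qquad
\theta=\frac{2k}{2j+2k-1}.
\]
For $m=2$ we get $q_{1,1}=\frac{20}{27}$ and $q_{2,1}=\frac{44}{125}$, so by
\eqref{detq}
\[
p_{2,2}^{P_2}=\frac{20}{27},\qquad
p_{3,3}^{P_2}=\frac{20}{27}-\frac{44}{125}=\frac{1312}{3375}.
\]

\subsection*{$\bullet$\ \ Two factors with $L_1=2$, $L_2=4$}

In this case
\[
\phi(s)=\frac1{s^2(s+1)},\qquad
F_{1,1}(s)=\frac1{s(s+1)^2(s+2)(\frac12-s)^2(\frac32-s)}.
\]
The residues at $s=\frac12$ and $s=\frac32$ are $-\frac{656}{675}$ and
$-\frac{16}{525}$. For $N=2$ we have $C=\frac34$, and \eqref{det} and \eqref{res} give
\[
p_{2,2}^{P_2}=\frac34\Big(\frac{656}{675}+\frac{16}{525}\Big)=\frac{1184}{1575}.
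\]
This value and the two for $L_1=L_2=2$ agree with \cite[Table~1]{FK18}.

\end{document}
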